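# Bidirectional ballot sequences and culminating walks beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackl, Heuberger, Prodinger and Wagner found asymptotic expansions for the probability that a simple random walk stays non-negative and ends at its maximum. We sum these expansions in closed form and determine the remainder, an oscillating stretched exponential. We extend the closed form to every finite set of integer steps with zero or negative drift, with relative error $O(e^{-cn^{1/3}})$. This gives the asymptotic number of culminating paths with negative drift, a case left open by Bousquet-Mélou and Ponty. We also prove a conjecture of Mori, Majumdar and Schehr on continuous steps.

## 1. Introduction

A path $0=S_0,S_1,\dots,S_n$ is *admissible* if $0\le S_j\le S_n$ for all $j$. It is *culminating* if $S_n>0$ and $0<S_j<S_n$ for $0<j<n$. Its *height* is $S_n$.

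Let $q_n$ be the probability that the simple random walk on $\mathbb Z$ is admissible. Let $p_n$ be the same probability for the walk reflected at $0$. The number of bidirectional ballot sequences of length $n$ is $\mathcal B_n=2^{n-2}q_{n-2}$.

### Previous results

- Bousquet-Mélou and Ponty [BP] counted culminating paths with steps $+a$ and $-b$. They proved $\mathcal B_n\sim2^n/(4n)$ and showed that a positive fraction of paths is culminating when $a>b$. For $a<b$ they determined only the exponential growth rate.
- Hackl, Heuberger, Prodinger and Wagner [HHPW] obtained expansions
$$q_n=\frac1n-\frac4{3n^2}+\frac{88}{45n^3}-\cdots,\qquad p_n=\sqrt{\frac{\pi}{2n}}\Big(1-\frac5{12n}+\cdots\Big),$$
computed term by term with polynomial error bounds. This proved a conjecture of Zhao [Z]. They also found moments and a local limit law for the height. These are the sharpest results I know of. The later paper [MPSV] gives a geometric proof that $\mathcal B_n=\Theta(2^n/n)$.
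- Beaton, Guttmann, Jensen and Lawler [BGJL, §3] obtained a factor $e^{-cn^{1/3}}$ for a related model, nearest-neighbour walks penalised by their height.
- Mori, Majumdar and Schehr [MMS] conjectured that a walk with continuous symmetric steps is culminating with probability exactly $1/(2n)$. They proved this for $n\le3$ and for two-sided exponential steps.

### New results

The first result sharpens both expansions above.

**Theorem 1.** Put $\xi=(\pi^4n)^{1/3}$ and $\xi'=(\pi^4n/4)^{1/3}$. Then
$$q_n=\int_0^{\pi/2}\frac{\sin^2\theta\,\cos^n\theta}{\theta}\,d\theta+(-1)^n\frac4n\sqrt{\frac{2\pi\xi}3}\;e^{-3\xi/4}\Big[\cos\Big(\frac{3\sqrt3}4\xi-\frac\pi6\Big)+O(n^{-1/3})\Big],$$
$$p_n=\int_0^{\pi/2}\frac{\sin\theta\,\cos^n\theta}{\theta}\,d\theta-(-1)^n\,4\sqrt{\frac{2\pi}{3n}}\;e^{-3\xi'/4}\Big[\cos\Big(\frac{3\sqrt3}4\xi'\Big)+O(n^{-1/3})\Big].$$

Substituting $\cos\theta=e^{-v}$ and applying Watson's lemma gives all coefficients in Zhao's problem at once:
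$$\frac{\mathcal B_n}{2^n}\sim\frac14\sum_{k\ge0}\frac{\varphi^{(k)}(0)}{n^{k+1}},\qquad \varphi(v)=\frac{\sqrt{e^{2v}-1}}{\arccos e^{-v}}=1+\frac23v+\frac{14}{45}v^2+\cdots.$$

Theorem 2 extends the integral formula to arbitrary finite step sets, uniformly in a non-positive drift. Corollaries 3 and 4 give complete expansions and height laws, including the case $a<b$ of [BP]. Theorem 5 proves the conjecture of [MMS].

The proofs start from the kernel method (see [BF], [BP]). The main step is a summation over the height by the Abel–Plana method, in the spirit of Wigert's classical transformation of the divisor Lambert series.

## 2. The general theorem

Let $(w_j)$ be a probability distribution on $\mathbb Z$ with finite support, mean $0$, variance $\sigma^2>0$ and third moment $m_3$. Assume that the support has greatest common divisor $1$. Let $a$ and $-b$ be its largest and smallest elements, and let $d$ be the gcd of its differences. Then $\gcd(a,d)=1$, and the associated walk satisfies $S_n\equiv an\pmod d$.

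We treat two models together:

- *Culminating* ($\iota=1$): $Z_{n,h}$ is the probability that the walk is culminating with $S_n=h$.
- *Admissible* ($\iota=-1$): $Z_{n,h}$ is the probability that the walk is admissible with $S_n=h-2$.

In each model $Z_{n,h}$ vanishes unless $h$ lies in one residue class $\mathcal H_n$ modulo $d$. Put
$$Z_n(s)=\sum_hZ_{n,h}e^{-sh}\qquad(s\ge0).$$

The parameter $s$ encodes the drift. Suppose the steps carry arbitrary positive weights $W_j$ with $\sum jW_j\le0$. There is a unique $s\ge0$ with $\sum jW_je^{sj}=0$. Set $\rho=\sum W_je^{sj}$ and $w_j=W_je^{sj}/\rho$. The total weight of the paths of length $n$ is then $\rho^nZ_n(s)$ in the culminating model and $\rho^ne^{2s}Z_n(s)$ in the admissible model.

### The kernel

Let $P(u)=\sum w_ju^j$. On the unit circle $P-1$ vanishes only at $u=1$, where it has a double zero.

For $0<z<1$, Rouché's theorem shows that $u^b(zP(u)-1)$ has $b$ zeros inside the circle and $a$ outside. As $z\uparrow1$, the two zeros tending to $1$ are real and lie on opposite sides of $1$. Hence, for complex $z$ near $1$,
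$$zP(u)-1=\kappa\,u^{-1}N(u)A(u)B(1/u).\tag{1}$$
Here $N$ is a monic quadratic, equal to $(u-1)^2$ at $z=1$. The polynomials $A$ and $B$ have degrees $a-1$ and $b-1$, constant term $1$, and no zeros in the closed unit disc. The number $\kappa$ and all coefficients are holomorphic in $z$ and real for real $z$.

By the implicit function theorem, the equation $\sum_jw_je^{j\mu}\sin(j\theta)/\theta=0$ has an even holomorphic solution $\mu(\theta)$ near $0$ with $\mu(0)=0$. Put
$$u_\pm=e^{\mu\pm i\theta},\qquad\lambda(\theta)=P(u_+)=P(u_-).$$
Then
$$\mu=\frac{m_3}{6\sigma^2}\theta^2+O(\theta^4),\qquad\lambda=1-\frac{\sigma^2}2\theta^2+O(\theta^4).\tag{2}$$

Take $z=1/\lambda(\theta)$ in (1), so that $N(u)=(u-u_+)(u-u_-)$. Define $r$, $\ell$ and $g$ by
$$\frac{A(u_\pm)}{B(1/u_\pm)}=e^{r\pm i\theta\ell},\qquad g=\kappa^{\iota}\,e^{(1+\ell)\mu-r}\,\frac{\sin\theta}\theta,$$
using the logarithm that is real at $\theta=0$. These are even holomorphic functions of $\theta$ near $0$, real for real $\theta$.

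At $z=1$, (1) gives $\sigma^2/2=\kappa A(1)B(1)$. So, with $A$ and $B$ taken at $z=1$,
$$g_0:=g(0)=\begin{cases}\sigma^2/(2A(1)^2)&(\iota=1),\\ 2B(1)^2/\sigma^2&(\iota=-1),\end{cases}\qquad \ell_0:=\ell(0)=\frac{A'(1)}{A(1)}+\frac{B'(1)}{B(1)}.$$

### Statements

**Theorem 2.** Fix $s_0>0$. For every sufficiently small $\theta_0>0$ there is $c>0$ such that, uniformly for $0\le s\le s_0$,
$$Z_n(s)=\big(1+O(e^{-cn^{1/3}})\big)\,I_n(s),\qquad I_n(s)=\int_0^{\theta_0}\frac{-g\,e^{s\ell}\,\lambda^{n-1}\lambda'}{1+e^{\pi(s+\mu)/\theta}}\,d\theta .$$

By Theorem 1, the exponent $1/3$ cannot be improved.

**Corollary 3 (zero drift).** $Z_n(0)$ has a complete asymptotic expansion in powers of $n^{-1/2}$, beginning
$$Z_n(0)=\frac{g_0}{2n}\Big(1-\frac{\pi^{3/2}m_3}{12\sqrt2\,\sigma^3}\,n^{-1/2}+O(n^{-1})\Big).$$
For symmetric steps only integer powers occur. Moreover, uniformly for $h\in\mathcal H_n$ with $\eta=h/(\sigma\sqrt n)$ in a compact subset of $(0,\infty)$,
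$$\frac{\sigma\sqrt n}{d}\,\frac{Z_{n,h}}{Z_n(0)}=\frac{2\pi^2}{\eta^3}\sum_{k\ge1}(-1)^{k-1}k^2e^{-\pi^2k^2/(2\eta^2)}+o(1).$$

For the next statement, put
$$\Phi_n(s)=\inf_{\theta>0}\Big(\frac{\sigma^2n\theta^2}2+\frac{\pi s}\theta\Big)=\frac32(\pi^2\sigma^2s^2n)^{1/3}.$$

**Corollary 4 (negative drift).** Uniformly for $s$ in compact subsets of $(0,\infty)$, there is a complete expansion
$$Z_n(s)\sim g_0e^{s\ell_0}\sqrt{\frac{2\pi}3}\,(\pi\sigma s)^{1/3}\,n^{-5/6}e^{-\Phi_n(s)}\Big(1+\sum_{j\ge1}\beta_j(s)n^{-j/3}\Big).$$
Let $H_n$ have the law $\mathbb P(H_n=h)=Z_{n,h}e^{-sh}/Z_n(s)$, and put $h_n=(\pi^2\sigma^2n/s)^{1/3}$. Then $(H_n-h_n)/\sqrt{h_n/(3s)}$ converges in law to a standard normal variable.

**The case $a<b$ of [BP].** Give weight $1$ to the steps $+a$ and $-b$, with $a<b$ coprime. Then
$$s=\frac{\log(b/a)}{a+b},\qquad w_a=\frac b{a+b},\qquad\sigma^2=ab,\qquad\rho=\frac{a+b}{(a^ab^b)^{1/(a+b)}}.$$
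The number of culminating paths of length $n$ is therefore asymptotic to
$$\frac{ab\,e^{s\ell_0}}{2A(1)^2}\sqrt{\frac{2\pi}3}\,\big(\pi s\sqrt{ab}\big)^{1/3}\;\rho^n\,n^{-5/6}\exp\Big(-\frac32(\pi^2ab\,s^2n)^{1/3}\Big).$$
For example, $(a,b)=(1,2)$ gives $A=1$, $B(u)=1+u/2$ and $\ell_0=1/3$.

## 3. Walks in a strip

### Choice of constants

The constants are chosen in the following order.

First choose $\gamma,\theta_1>0$ such that, for $|\theta|\le\theta_1$, the functions above are holomorphic, all zeros of $A$ and $B$ have modulus greater than $e^{6\gamma}$, and $|\mu|+|\theta|\le\gamma/2$.

Next choose $0<\varepsilon<1/10$ so small that, for all $s\in[0,s_0]$,
$$(1-5\varepsilon^2)\Big(s+\frac\gamma2\Big)^2>s^2,\qquad(1-3\varepsilon^2)\Big(s\cos\varepsilon+\frac\pi d\sin\varepsilon\Big)^2>s^2.\tag{3}$$
The second inequality is possible because the square root of its left side is $s+\pi\varepsilon/d+O(\varepsilon^2)$.

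Then choose a large integer $h_*$. Finally choose $\theta_0\le\min(\theta_1,\pi/d)$, small in terms of all previous choices.

Let $\Sigma=\{|\theta|\le\theta_0,\ |\arg\theta|\le\varepsilon\}$. By (2) we may assume
$$|\mu|\le\tfrac18|\theta|\sin\varepsilon\quad(|\theta|\le\theta_0),\qquad|\lambda|\le e^{-(1-3\varepsilon^2)\sigma^2|\theta|^2/2}\quad(\theta\in\Sigma).\tag{4}$$
Positive constants $c$, and constants implied by $O$ and $\ll$, may depend on these choices. They do not depend on $n$, $h$, $\theta$ or $s$.

We use two elementary bounds. First, $|\sin\omega|\ge\sinh|\Im\omega|\ge\frac12|\Im\omega|\,e^{|\Im\omega|/2}$. Second, for fixed $\delta>0$,
$$|\sin\omega|\gg|\omega|\quad\text{if }|\omega|\le(1-\delta)\pi\text{ or }|\Im\omega|\ge\delta|\omega|.\tag{5}$$

### The generating function

Let $T_h=(w_{y-x})_{1\le x,y\le h-1}$ and $G_h(z)=\sum_nZ_{n,h}z^n$. For $h\ge h_*$,
$$G_h(z)=\begin{cases}z^2\sum_{x,y}w_x\,(I-zT_h)^{-1}_{x,y}\,w_{h-y}&(\iota=1),\\ (I-zT_h)^{-1}_{1,h-1}&(\iota=-1).\end{cases}\tag{6}$$
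We compare $G_h$ with
$$M_h(\theta)=g\,e^{-(h+\ell)\mu}\,\frac{\theta}{\sin((h+\ell)\theta)}.$$
The first sine bound and (4) give
$$M_h(\theta)\ll h^{-1}e^{-ch|\theta|}\qquad(h\ge h_*,\ |\theta|\le\theta_0,\ |\Im\theta|\ge|\theta|\sin\varepsilon).\tag{7}$$

**Lemma A.** Let $h\ge h_*$, $|\theta|\le\theta_1$ and $z=1/\lambda(\theta)$. Suppose that $|\theta|\le(1-\varepsilon^2)\pi/h$ or $|\Im\theta|\ge|\theta|\sin\varepsilon$. Then $I-zT_h$ is invertible and
$$G_h(z)=M_h(\theta)+O(e^{-\gamma h}).$$
If $a=b=1$, the error is zero.

*Proof.* For $v\in\mathbb C^a$, consider the boundary value problem
$$f(x)=z\sum_jw_jf(x+j)\quad(0<x<h),$$
$$f(1-b)=\dots=f(0)=0,\qquad(f(h),\dots,f(h+a-1))=v.$$
Its matrix is $I-zT_h$. Let $f$ be any solution, extended to $\mathbb Z$ by the recurrence.

*Separating the boundary layers.* Let $\tau f(x)=f(x+1)$. The factors in (1) are coprime, so $f=f_N+f_A+f_B$ with
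$$N(\tau)f_N=0,\qquad A(\tau)f_A=0,\qquad B(\tau^{-1})f_B=0.$$
Write $|f|_x=\max_{|j|\le a+b}|f(x+j)|$. Cauchy's formula for the powers of the three companion matrices gives, uniformly in $\theta$,
$$|f_N|_h\ll e^{\gamma h}|f_N|_0,\qquad|f_A|_0\ll e^{-5\gamma h}|f_A|_h,\qquad|f_B|_h\ll e^{-5\gamma h}|f_B|_0.$$

The sequences $f_B$ and $f_A$ are determined by $b-1$ and $a-1$ consecutive values respectively. So the boundary conditions give
$$|f_B|_0\ll|f_N|_0+|f_A|_0,\qquad|f_A|_h\ll|v|+|f_N|_h+|f_B|_h.$$
For large $h_*$ these five inequalities imply
$$|f_A|_0+|f_B|_h\ll e^{-4\gamma h}(|v|+|f_N|_0).$$

Write
$$\phi(x):=B(\tau^{-1})f_N(x)=\alpha\,\frac{u_+^x-u_-^x}{u_+-u_-}+\beta\,\frac{u_+^x+u_-^x}2,$$
interpreted as a limit when $\theta=0$. On the two-dimensional space $\ker N(\tau)$, the operator $B(\tau^{-1})$ is invertible and continuous in $\theta$. Hence $|f_N|_0\ll|\alpha|+|\beta|$, and
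$$|f_A|_0+|f_B|_h\ll\Delta:=e^{-4\gamma h}(|v|+|\alpha|+|\beta|).$$
In particular,
$$B(\tau^{-1})f(x)=\phi(x)+O(\Delta)\qquad(x=-1,0,1).\tag{8}$$

*Solving for $\alpha$ and $\beta$.* At $x=0$ the left side of (8) vanishes, so $\beta=O(\Delta)$. The number $v_*=A(\tau)f(h)$ is a linear form in $v$, and
$$v_*=\alpha D+O(e^{\gamma h}\Delta),\qquad D=e^{r+(h-1)\mu}\,\frac{\sin((h+\ell)\theta)}{\sin\theta}.$$
Since $(h+\ell)\theta=h\theta(1+O(1/h))$, (5) gives $1/D\ll e^{\gamma h}$. Thus $\alpha=v_*/D+O(e^{2\gamma h}\Delta)$.

For large $h_*$ the error terms can be absorbed, giving $|\alpha|+|\beta|\ll e^{\gamma h}|v|$. Therefore
$$\Delta\ll e^{-3\gamma h}|v|,\qquad\alpha=v_*/D+O(e^{-\gamma h}|v|).$$
If $v=0$, these estimates force $f=0$. So $I-zT_h$ is invertible.

*Reading off $G_h$.* Let $A_*$ and $B_*$ be the leading coefficients of $A$ and $B$. By (1),
$$zw_a=\kappa A_*,\qquad zw_{-b}=\kappa u_+u_-B_*.$$

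In the admissible model take $v=(0,\dots,0,1/(zw_a))$, so that $v_*=1/\kappa$. By (6) and (8),
$$G_h=f(1)=B(\tau^{-1})f(1)=\alpha+O(\Delta).$$

In the culminating model take $v=(1,0,\dots,0)$, so that $v_*=1$. By (6) and the recurrence at $x=0$,
$$G_h=z\sum_{j\ge1}w_jf(j)=-zw_{-b}f(-b).$$
By (8) at $x=-1$, we have $B_*f(-b)=-\alpha/(u_+u_-)+O(\Delta)$. Hence $G_h=\kappa\alpha+O(\Delta)$.

In both models $G_h=\kappa^\iota/D+O(e^{-\gamma h})$, and $\kappa^\iota/D=M_h$. If $a=b=1$, then $f_A=f_B=0$ and no errors occur. ∎

## 4. Extracting coefficients

Let $\Gamma$ be the path that runs along straight segments from $\theta_0e^{i\varepsilon}$ to $0$ and then to $\theta_0e^{-i\varepsilon}$.

**Lemma B.** For $h\in\mathcal H_n$ with $h\ge h_*$,
$$Z_{n,h}=\frac d{2\pi i}\int_\Gamma M_h\lambda^{n-1}\lambda'\,d\theta+O(e^{-cn})+O\Big(\exp\Big(-\gamma h-(1-5\varepsilon^2)\frac{\pi^2\sigma^2n}{2h^2}\Big)\Big).$$
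If $a=b=1$, the last term is absent.

*Proof.* Let $\mathcal W$ be the convex hull of $\{P(u):|u|=1\}$. For a unit vector $f$, Parseval's identity expresses $\langle T_hf,f\rangle$ as an average of values of $P$ on the circle. So it lies in $\mathcal W$, and
$$\|(\zeta-T_h)^{-1}\|\le1/\operatorname{dist}(\zeta,\mathcal W).$$
By (6), $G_h(1/\zeta)$ is bounded uniformly in $h$ on compact sets disjoint from $\mathcal W\cup\{0\}$.

The set $\mathcal W$ lies in the closed unit disc. It meets the circle only at $d$-th roots of unity, because $|P(u)|=|u|=1$ forces $u^d=1$ and $P(u)=u^a$.

The spectral radius of $T_h$ is less than $1$, so
$$Z_{n,h}=\frac1{2\pi i}\oint_{|\zeta|=1}G_h(1/\zeta)\,\zeta^{n-1}d\zeta.$$
Only powers $z^m$ with $m\equiv n\pmod d$ occur in $G_h$. The form being integrated is therefore invariant under rotation by $2\pi/d$.

Since $\lambda$ is a conformal function of $\theta^2$, the set $U=\lambda(\{|\theta|<\theta_0\})$ is a small, nearly circular neighbourhood of $1$. Deform the contour as follows.

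- Outside $U$ and its rotated copies, push the circle inward to radius $1-\delta$. For small $\delta>0$, independent of $h$, the region swept stays away from $\mathcal W$.
- Inside $U$, push it onto $\lambda(\Gamma)$, joined to the smaller circle by two arcs of $\partial U$ on which $|\zeta|\le1-\delta$. Do the same in each rotated copy.

The points swept in $\overline U$ have the form $\lambda(\theta)$ with $|\Im\theta|\ge|\theta|\sin\varepsilon$. There $G_h$ is holomorphic and uniformly bounded, by Lemma A and (7). Hence
$$Z_{n,h}=\frac d{2\pi i}\int_\Gamma G_h(1/\lambda)\lambda^{n-1}\lambda'\,d\theta+O(e^{-cn}).$$

It remains to bound the contribution of $G_h-M_h$. Put $\varrho=\min(\theta_0,(1-\varepsilon^2)\pi/h)$. By Lemma A, we may replace the part of $\Gamma$ in $|\theta|<\varrho$ by the arc $|\theta|=\varrho$ of $\Sigma$. On the new path, Lemma A and (4) bound the integrand by
$$O\big(e^{-\gamma h-(1-3\varepsilon^2)\sigma^2n\varrho^2/2}\big).$$
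Since $(1-3\varepsilon^2)(1-\varepsilon^2)^2\ge1-5\varepsilon^2$, the lemma follows. ∎

## 5. Summing over the height

Let $h_0$ be the least element of $\mathcal H_n$ with $h_0\ge h_*$. Put
$$\nu=s+\mu,\qquad\Psi=-g\,e^{s\ell}\lambda^{n-1}\lambda',\qquad x_k=\frac{k\pi}\theta-\ell,\qquad E_\pm(x)=\frac1{e^{\mp2\pi i(x-h_0)/d}-1}.$$
Note that $E_\pm(x)\ll e^{-2\pi|\Im x|/d}$ when $\pm\Im x\ge1/2$.

**Lemma C.** We have
$$\sum_{h\in\mathcal H_n,\ h\ge h_*}e^{-sh}\frac d{2\pi i}\int_\Gamma M_h\lambda^{n-1}\lambda'\,d\theta=I_n(s)+R_n(s)+O(e^{-cn}),$$
where
$$R_n(s)=2\,\Re\int_0^{\theta_0e^{i\varepsilon}}\Psi\sum_{k\ge1}(-1)^{k-1}e^{-k\pi\nu/\theta}E_-(x_k)\,d\theta.$$

*Proof.* By (7) we may exchange sum and integral. The left side becomes $-\frac1{2\pi i}\int_\Gamma\Psi F\,d\theta$, where
$$F(\theta)=d\sum_{j\ge0}m(h_0+jd),\qquad m(x)=e^{-\nu(x+\ell)}\frac\theta{\sin((x+\ell)\theta)}.$$

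Call a function of $\theta$ *negligible* if it is holomorphic and uniformly bounded on $\Sigma\setminus\{0\}$. A negligible summand of $F$ contributes $O(e^{-cn})$, since for it $\Gamma$ can be replaced by the arc $|\theta|=\theta_0$. We write $\equiv$ for equality up to a negligible function, which must be the same on both segments of $\Gamma$.

*Step 1: from the sum to an integral.* Fix $\theta\in\Gamma\setminus\{0\}$ and put $x_0=h_0-d/2$. The poles of $m$ in $\Re x\ge x_0$ are the points $x_k$, $k\ge1$, with residues $(-1)^ke^{-k\pi\nu/\theta}$. As $\theta_0$ is small, they satisfy $\mp\Im x_k\ge1$ when $\arg\theta=\pm\varepsilon$.

Apply the residue theorem to $m(x)\,\pi\cot(\pi(x-h_0)/d)$ around $[x_0,\infty)$, using the identity $\frac1{2i}\cot(\pi(x-h_0)/d)=\mp(\frac12+E_\pm)$. This gives
$$F=\int_{x_0}^\infty m\,dx+\int_{x_0}^{\infty+i/2}mE_+\,dx+\int_{x_0}^{\infty-i/2}mE_-\,dx.$$

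Turn the last two paths into the vertical half-lines from $x_0$. To justify this, use the arcs $|(x+\ell)\theta|=(k+\frac12)\pi$ with $k\to\infty$. On them the integrands are
$$\ll\exp\big(|\mu x|-|\Im(x\theta)|-2\pi|\Im x|/d\big)\le\exp\big(-\tfrac78|x\theta|\sin\varepsilon\big),$$
by (4) and $\theta_0\le\pi/d$.

The two vertical integrals are negligible. Indeed, let $\theta\in\Sigma$, $\Re x=x_0$ and $\omega=(x+\ell)\theta$. Then $1\le\Re(x+\ell)\le2h_*$. Since $\theta_0h_*$ is small, either $|\omega|\le1$ or $|\Im\omega|\ge|\omega|/2$. So (5) gives $m(x)\ll e^{|\mu||\Im x|}$, and the decay of $E_\pm$ gives uniform convergence.

Collecting the residues crossed, we obtain, for $\arg\theta=\pm\varepsilon$,
$$F\equiv\int_{x_0}^\infty m\,dx\ \mp\ 2\pi i\sum_{k\ge1}(-1)^ke^{-k\pi\nu/\theta}E_\mp(x_k).\tag{9}$$
The series makes complex conjugate contributions on the two segments of $\Gamma$. Their sum is $R_n(s)$.

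*Step 2: evaluating the integral.* For $\arg\theta=\pm\varepsilon$, put $t=\mp i\theta$. Then $\Re t>0$, $\Re(t+\nu)>0$ and $\theta/\sin(y\theta)=t/\sinh(yt)$.

Gauss's formula for the digamma function is
$$\psi(x)=\int_0^\infty\Big(\frac{e^{-v}}v-\frac{e^{-xv}}{1-e^{-v}}\Big)dv.$$
With $v=2yt$ it yields
$$\int_1^\infty\frac{te^{-\nu y}}{\sinh yt}\,dy=-\psi\Big(\frac12+\frac\nu{2t}\Big)-\log2t+\psi(1)-\int_0^1\Big(\frac{te^{-\nu y}}{\sinh yt}-\frac1y\Big)dy.$$
This holds first for $t,\nu>0$, and then by analytic continuation for $\Re t>0$, $\Re(t+\nu)>0$.

The last integral is negligible. So is the integral of $e^{-\nu y}\theta/\sin(y\theta)$ from $1$ to $x_0+\ell$. Substituting $y=x+\ell$ and moving the path to the real axis, which crosses no pole, we get
$$\int_{x_0}^\infty m\,dx\equiv J_\pm(\theta):=-\psi\Big(\frac12\pm\frac{i\nu}{2\theta}\Big)-\log\theta\pm\frac{i\pi}2\qquad(\arg\theta=\pm\varepsilon).$$

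*Step 3: collapsing the contour.* In the half-sector $0\le\pm\arg\theta\le\varepsilon$ we have $\Re(\pm is/\theta)\ge0$ and $|\mu/\theta|\le1/8$. The argument of $\psi$ thus has real part at least $1/4$. So $J_\pm$ is holomorphic there and is $O(\log(1/|\theta|))$.

We may therefore move each segment of $\Gamma$ onto $[0,\theta_0]$, at a cost of $O(e^{-cn})$. The reflection formula $\psi(\frac12+iy)-\psi(\frac12-iy)=i\pi\tanh\pi y$ gives
$$\frac{J_+-J_-}{2\pi i}=\frac12-\frac12\tanh\frac{\pi\nu}{2\theta}=\frac1{1+e^{\pi\nu/\theta}}.$$
Hence the integral in (9) contributes $I_n(s)+O(e^{-cn})$. ∎

## 6. Proofs of Theorem 2 and its corollaries

**Proof of Theorem 2.** Heights $h<h_*$ contribute $O(e^{-cn})$, since the walk must then stay in a fixed interval.

Sum Lemma B over $h_*\le h\le L=e^{cn/2}$, with $c$ as in that lemma. For large $n$ this range contains all remaining heights with $Z_{n,h}\ne0$. The errors $O(e^{-cn})$ add up to $O(e^{-cn/2})$. By (7), the terms of Lemma C with $h>L$ total $O(L^{-2})$. Thus, with a new $c$,
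$$Z_n(s)=I_n(s)+R_n(s)+O(e^{-cn})+O(\mathcal E),\tag{10}$$
where
$$\mathcal E=\sum_{h\ge1}\exp\Big(-(s+\gamma)h-(1-5\varepsilon^2)\frac{\pi^2\sigma^2n}{2h^2}\Big)\ll\exp\big(-(1-5\varepsilon^2)^{1/3}\,\Phi_n(s+\gamma/2)\big).$$
The last bound follows by setting aside the summable factor $e^{-\gamma h/2}$ and maximising the rest over $h$. The term $\mathcal E$ is absent when $a=b=1$.

Put $s'=s\cos\varepsilon+\frac\pi d\sin\varepsilon$. By (4), the $k$-th term of the series in $R_n(s)$ is $O(e^{-k\pi s'/|\theta|})$. Using the bound on $\lambda$ in (4),
$$R_n(s)\ll\exp\big(-(1-3\varepsilon^2)^{1/3}\,\Phi_n(s')\big).$$
By (3) and compactness of $[0,s_0]$, we conclude that
$$Z_n(s)-I_n(s)\ll e^{-\Phi_n(s)-cn^{1/3}}.$$

Finally, the integrand of $I_n(s)$ is positive. Restrict it to $[\theta_*+1/n,\theta_*+2/n]$, where $\theta_*=(\pi s/(\sigma^2n))^{1/3}$. This gives $I_n(s)\gg n^{-2}e^{-\Phi_n(s)}$, and the theorem follows. ∎

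**Proof of Corollary 3.** The substitution $\lambda=e^{-v}$ gives
$$I_n(0)=\int_0^{v_0}\frac g{1+e^{\pi\mu/\theta}}\,e^{-nv}dv.$$
Here $\theta=\sqrt{2v}/\sigma+\cdots$ is an odd analytic function of $\sqrt v$. By (2),
$$\frac g{1+e^{\pi\mu/\theta}}=\frac{g_0}2\Big(1-\frac{\pi m_3\sqrt{2v}}{12\sigma^3}+O(v)\Big).$$
Watson's lemma gives the expansion. For symmetric steps $\mu=0$, and the amplitude is analytic in $v$.

For the local law, put $\theta=y/(\sigma\sqrt n)$ in Lemma B. Dominated convergence, justified by (4) and (7), gives
$$Z_{n,h}=\frac{d\,g_0}{\sigma n^{3/2}}\Big(-\frac1{2\pi i}\int\frac{y^2e^{-y^2/2}}{\sin\eta y}\,dy+o(1)\Big).$$
The path runs from $\infty e^{i\varepsilon}$ through $0$ to $\infty e^{-i\varepsilon}$. Sum the residues at $y=k\pi/\eta$, $k\ge1$, and divide by $Z_n(0)\sim g_0/(2n)$. ∎

**Proof of Corollary 4.** Put $\theta=n^{-1/3}y$ in $I_n(s)$. By (4), we may restrict $y$ to a large compact subinterval of $(0,\infty)$, with relative error $O(e^{-cn^{1/3}})$. Up to the same relative error, the integrand there is
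$$n^{-2/3}\,Q(y,n^{-1/3})\exp\Big(-n^{1/3}\Big(\frac{\sigma^2y^2}2+\frac{\pi s}y\Big)\Big)dy,$$
where $Q$ is analytic and $Q(y,0)=g_0e^{s\ell_0}\sigma^2y$. The phase has a unique minimum at $y=(\pi s/\sigma^2)^{1/3}$, with second derivative $3\sigma^2$. Laplace's method gives the expansion, locally uniformly in $s$.

Put $\varsigma=\sqrt{h_n/(3s)}$. We have $\Phi_n'(s)=h_n$, $\Phi_n''(s)=-\varsigma^2$ and $\Phi_n'''=O(n^{1/3})$ near $s$. So, for each real $x$,
$$\mathbb E\,e^{-x(H_n-h_n)/\varsigma}=e^{xh_n/\varsigma}\,\frac{Z_n(s+x/\varsigma)}{Z_n(s)}\longrightarrow e^{x^2/2}.$$
This proves the normal limit. ∎

## 7. Proof of Theorem 1

**The walk on $\mathbb Z$.** Use the admissible model with $w_{\pm1}=1/2$ and $s=0$. Then
$$d=2,\qquad\lambda=\cos\theta,\qquad\kappa=z/2,\qquad\mu=r=\ell=0,\qquad h_0\equiv n\pmod2.$$
Hence $\Psi=2\sin^2\theta\cos^n\theta/\theta$. In (10) the term $\mathcal E$ is absent, and $I_n(0)$ is the integral in Theorem 1 up to $O(e^{-cn})$. Expanding $E_-$ as a geometric series gives
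$$R_n(0)=4\,\Re\int_0^{\theta_0e^{i\varepsilon}}\frac{\sin^2\theta\cos^n\theta}\theta\sum_{j,k\ge1}(-1)^{k-1+jn}e^{-i\pi^2jk/\theta}\,d\theta.$$

Rotate the segment to $\arg\theta=\pi/6$, at a cost of $O(e^{-cn})$. Put $\theta=\sqrt{\xi/n}\,e^{i\pi/6}y$ with $y>0$. Then
$$\frac{n\theta^2}2+\frac{i\pi^2}\theta=\xi e^{i\pi/3}\Big(\frac{y^2}2+\frac1y\Big).$$
On this segment $|\cos\theta|^n\le e^{-\xi y^2/5}$, and the double series is $O(e^{-\xi/(2y)})$. We may therefore restrict $y$ to a large compact subinterval of $(0,\infty)$, with error $O(e^{-\xi})$.

On that interval the double series equals its first term times $1+O(e^{-c\xi})$, and
$$\frac{\sin^2\theta\cos^n\theta}\theta=\theta e^{-n\theta^2/2}\big(1+O(n^{-1/3})\big).$$
Apply Laplace's method at $y=1$, with the large parameter $\xi e^{i\pi/3}$, whose real part is $\xi/2$. It gives
$$R_n(0)=4(-1)^n\,\Re\Big[\frac\xi n\,e^{i\pi/3}\sqrt{\frac{2\pi}{3\xi}}\,e^{-i\pi/6}\exp\Big(-\frac32\xi e^{i\pi/3}\Big)\big(1+O(n^{-1/3})\big)\Big].$$
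This is the stated remainder for $q_n$.

**The reflected walk.** By [HHPW, Proposition 2.2], the generating function of admissible reflected walks of height $h-1\ge1$ is $2/(z\,\mathsf T_h(1/z))$, where $\mathsf T_h$ is the Chebyshev polynomial of the first kind. With $1/z=\cos\theta$, it equals
$$\frac{2\cos\theta}{\cos h\theta}.$$
Since $|\cos h\theta|\ge\sinh(h|\Im\theta|)$, this is bounded uniformly in $h$ when $1/z$ lies in a compact set disjoint from $[-1,1]$. In the region of (7) it is $O(e^{-ch|\theta|})$. So the contour deformation of Lemma B and the truncation leading to (10) apply. The tail is now $O(L^{-1})$, and there is no term $\mathcal E$.

Repeat the proof of Lemma C with
$$m(x)=\frac1{\cos x\theta},\qquad\Psi=2\sin\theta\cos^n\theta,\qquad h_0\equiv n+1\pmod2.$$
The three steps change as follows.

1. The poles are $x_k=(k-\frac12)\pi/\theta$, with residues $(-1)^k/\theta$, and we use the arcs $|x\theta|=k\pi$. The vertical integrals are negligible because $|\cos\omega|\gg1$ when $|\omega|\le1$ or $|\Im\omega|\ge|\omega|/2$.
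2. Since $\int_0^\infty dx/\cosh xt=\pi/(2t)$, we have $J_\pm=\pm i\pi/(2\theta)$.
3. The products $\Psi J_\pm$ are bounded, and $(J_+-J_-)/(2\pi i)=1/(2\theta)$.

Hence, up to $O(e^{-cn})$, $p_n$ equals the integral in Theorem 1 plus
$$4\,\Re\int_0^{\theta_0e^{i\pi/6}}\frac{\sin\theta\cos^n\theta}\theta\sum_{j,k\ge1}(-1)^{k-1+j(n+1)}e^{-i\pi^2j(2k-1)/(2\theta)}\,d\theta.$$
Put $\theta=\sqrt{\xi'/n}\,e^{i\pi/6}y$. The same Laplace argument evaluates this as
$$4(-1)^{n+1}\sqrt{\frac{2\pi}{3n}}\;\Re\Big[\exp\Big(-\frac32\xi'e^{i\pi/3}\Big)\big(1+O(n^{-1/3})\big)\Big].$$
This is the stated remainder for $p_n$. ∎

## 8. Continuous steps

For continuous symmetric steps all correction terms vanish. The proof applies the bridge decomposition of Hammersley and Welsh [HW].

**Theorem 5.** Let the steps be independent with a common symmetric, atomless law on $\mathbb R$. Then, for every $n\ge1$, the walk $S_0,\dots,S_n$ is culminating with probability $1/(2n)$.

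*Proof.* Almost surely the $S_j$ are distinct. Fix $0<z<1$ and define a finite atomless measure on $(0,\infty)$ by
$$\mathfrak m(dh)=\sum_{n\ge1}z^n\,\mathbb P(S_0,\dots,S_n\text{ is culminating},\ S_n\in dh).$$
Let $C(z)$ be its total mass.

Take a path with $S_1,\dots,S_n>0$. Cut it at its maximum, then at the minimum of the remaining part, then at the maximum of what remains, and so on until time $n$. The pieces are alternately culminating paths and negatives of culminating paths. Their heights, in absolute value, satisfy $h_1>h_2>\dots>h_k$.

Conversely, any such sequence of pieces has nested ranges when concatenated. It therefore forms a positive path with exactly these cuts. By independence and symmetry,
$$\sum_{n\ge0}z^n\,\mathbb P(S_1,\dots,S_n>0)=\sum_{k\ge0}\mathfrak m^{\otimes k}\{h_1>\dots>h_k\}=\sum_{k\ge0}\frac{C(z)^k}{k!}=e^{C(z)}.$$
The middle equality holds because $\mathfrak m$ has no atoms.

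Sparre Andersen's theorem [SA] states that, for such steps, the left side equals $(1-z)^{-1/2}$. Therefore
$$C(z)=-\tfrac12\log(1-z)=\sum_{n\ge1}\frac{z^n}{2n}.\qquad∎$$
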